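# Synchronization on Simply Connected Stiefel Manifolds: No Spurious Local Maxima at Constant Signal-to-Noise Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood estimation of $n$ orthonormal frames from their pairwise products in Gaussian noise of level $\sigma$. The problem includes synchronization over $SU(2)$ and the compact symplectic groups, as well as orthogonal trace-sum maximization. Existing guarantees of global optimality for such problems require $\sigma=O(\sqrt{n/\log n})$ or less, although the frames remain estimable up to order $\sqrt n$. We reach order $\sqrt n$ for every simply connected real, complex or quaternionic Stiefel manifold. If $\sigma/\sqrt n$ is a small constant, then with high probability the likelihood has exactly one second-order critical point up to symmetry. Local search finds it in polynomial time from any starting point. The proof rests on the log-concavity of the law of the data, conditioned on a prescribed point being a local maximum.

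*Keywords:* benign landscape, group synchronization, Kac–Rice formula, log-concavity, Stiefel manifold

## 1 Introduction

Synchronization asks for $n$ unknown $p\times r$ matrices $Z_1,\dots,Z_n$ with orthonormal columns, given the measurements
$$Z_iZ_j^*+\sigma\cdot(\text{standard Gaussian noise}).$$
For $p=r$ the unknowns belong to a compact group. For example, unit quaternions form the group $SU(2)$ and encode rotations in three dimensions. For real frames with $p>r$, the likelihood is the MAXBET criterion of generalized canonical correlation analysis [20, 21].

The likelihood is nonconvex, and a basic question is how much noise it tolerates before local search can be trapped. Known answers stop at $\sigma\asymp\sqrt{n/\log n}$ or earlier, because their proofs need the signal to dominate the noise at all $n$ sites. When $\sigma\asymp\sqrt n$, this fails at a positive fraction of the sites. We show that the landscape remains benign nonetheless. The precise statement is Theorem 2.1.

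**Theorem 1.1 (Informal).** *Suppose that the manifold of frames is simply connected and that $\sigma/\sqrt n$ is a small constant. With probability tending to one, every local maximum of the likelihood is global, and every other critical point has a direction of strictly positive curvature.*

The table compares this with earlier results, for fixed $p$ and $r$.

| Work | Unknowns | Order of $\sigma$ | Conclusion |
|---|---|---|---|
| [5] | $U(1)$ | $n^{1/6}$ | second-order points are global |
| [3] | $U(1)$ | $n^{1/4}$ | semidefinite relaxation is tight |
| [20] | real frames | $n^{1/4}$ | relaxation is tight, certain local solutions are global |
| [22], [13] | $U(1)$, $O(r)$ | $\sqrt{n/\log n}$ | relaxation is tight, power method converges from a spectral start |
| [14], [15] | $O(r)$, $\mathbb Z_2$ | $\sqrt{n/\log n}$ | second-order points of a lifted problem are global |
| **Theorem 2.1** | all simply connected Stiefel manifolds | $\sqrt n$ | second-order points of the original problem are global |

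## 2 Signal Model and Likelihood Landscape

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $\beta$. We treat matrices as real vectors, with inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^*B)$ and norm $\|\cdot\|$. Write $\operatorname{sym}A=(A+A^*)/2$ and $|A|=(A^*A)^{1/2}$. Fix $1\le r\le p$ and put
$$\mathrm{St}=\{x\in\mathbb F^{p\times r}:x^*x=I\},\qquad k=\beta(p-r+1).$$
The manifold $\mathrm{St}$ is simply connected exactly when $k\ge3$. This means $p\ge r+2$ over $\mathbb R$, $p\ge r+1$ over $\mathbb C$, and $p\ge r$ over $\mathbb H$.

We stack the frames into an $np\times r$ matrix $Z\in\mathrm{St}^n$. After rescaling, the observation is
$$Y=\frac\lambda nZZ^*+W,\qquad \lambda=\frac{\sqrt n}{\sigma},$$
where $W$ is Hermitian with density proportional to $\exp(-n\|W\|^2/4)$. Since $\|XX^*\|$ is constant on $\mathrm{St}^n$, the maximum likelihood estimator solves
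$$\operatorname*{maximize}_{X\in\mathrm{St}^n}\ f(X)=\tfrac12\langle X,YX\rangle .$$
The objective is invariant under $X\mapsto XO$ for unitary $O\in\mathbb F^{r\times r}$. Let $\mathcal M$ be the Riemannian quotient by this free action.

The tangent space of the $i$th factor is $T_i=\{v:\operatorname{sym}(X_i^*v)=0\}$, with orthogonal projection $\Pi_i\xi=\xi-X_i\operatorname{sym}(X_i^*\xi)$. The tangent space of $\mathcal M$ is identified with
$$\mathcal T=\{V\in T_1\times\dots\times T_n:X^*V=0\}.$$
Define the multipliers $\Lambda_i=\operatorname{sym}(X_i^*(YX)_i)$. The Riemannian gradient has blocks $(YX)_i-X_i\Lambda_i$. The negative of the Riemannian Hessian is the form
$$\mathcal H(V)=\sum_i\langle V_i\Lambda_i,V_i\rangle-\langle V,YV\rangle .$$
Let $H$ be the operator of this form on $\mathcal T$. We call $X$ *$\varepsilon$-critical* if $\|\operatorname{grad}f(X)\|\le\varepsilon$ and $H\succeq-\varepsilon I$. Every local maximum is $0$-critical.

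**Theorem 2.1.** *Assume $k\ge3$. There are constants $\lambda_0$ and $d$, depending only on $(\mathbb F,p,r)$, such that for every fixed $\lambda\ge\lambda_0$ and every $Z$ the following holds with probability $1-o(1)$. The function $f$ has a unique global maximizer $\hat X$ in $\mathcal M$, and every $n^{-d}$-critical point $X$ satisfies*
$$H\succeq\tfrac14n^{-0.35}I,\qquad \min_O\|X-\hat XO\|\le\sqrt n\,\|\operatorname{grad}f(X)\| .$$
*In particular, $\hat X$ is the only second-order critical point in $\mathcal M$.*

The order $\sigma\asymp\sqrt n$ is the largest of statistical interest. Indeed, the mutual information between $Y$ and a uniformly random $Z$ is at most $\lambda^2rn/4$, which is $o(n)$ if $\lambda\to0$.

We do not determine the best value of $\lambda_0$. The hypothesis on $k$ cannot simply be dropped, since for $k=1$ the space $\mathcal M$ is disconnected and each component has a local maximum. We make no claim for $k=2$, which includes $U(r)$.

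**Corollary 2.2.** *In the setting of Theorem 2.1, with probability $1-o(1)$, a local ascent method started anywhere computes $\hat X$ to accuracy $\delta$ using $\mathrm{poly}(n,\log(1/\delta))$ gradient and Hessian eigenvector steps.*

Below, $C$ and $c$ denote positive constants depending only on $(\mathbb F,p,r)$, while $C_\lambda$ may also depend on $\lambda$. We take $\lambda$ large and then let $n\to\infty$.

## 3 Prior Art and Borrowed Tools

One line of work certifies optimality through a semidefinite relaxation. Bandeira, Boumal and Singer [3] proved tightness for phases. Zhong and Boumal [22] reached $\sqrt{n/\log n}$ by a leave-one-out analysis, which Ling [13] extended to $O(r)$. Landscape results in this line include [5, 14, 15, 16]. The condition $p\ge r+2$ also appears in the work of McRae and Boumal [16], for a different problem, namely a lifted form of $O(r)$ synchronization on general graphs. For our model the closest results are those of Won, Zhou and Lange [21] and Won, Zhang and Zhou [20].

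A second line counts critical points with the Kac–Rice formula. It proves trivialization for spherical models [4, 12] and bounds the exponential rate of the number of local minima in empirical risk minimization [17]. Huang and Sellke [12] treat a bounded number of high-dimensional spheres and also control approximate critical points. Our manifold has $n$ small factors, so Morse theory forces exponentially many saddles. Celentano, Fan and Mei [8] combined Kac–Rice conditioning with the Sudakov–Fernique inequality to prove local convexity of a TAP free energy, and we borrow that combination.

The mechanism behind our result was described, nonrigorously, for vector spin glasses [6, 9, 18]. A multiplier is the sum of a common reaction term and the size of a local cavity field. Stability then depends on the inverse second moment of that field, which is finite for spins with at least three components. Definition 4.7 is a matrix form of this criterion. We verify it at finite $n$ using log-concavity, through the theorems of Caffarelli [7] and Hargé [11], without evaluating any expected determinant.

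## 4 Proof by Conditioning on a Local Maximum

We first confine the approximate critical points to a deterministic set. Call $X$ *admissible* if
$$\|X-Z\|^2\le C_0n/\lambda^2,\qquad \#\{i:\|X_i-Z_i\|>1/8\}\le C_0n/\lambda^4. \tag{4.1}$$
Let $\mathcal A\subset\mathcal M$ be the compact set of orbits that contain an admissible point.

**Lemma 4.1 (Localization).** *For a suitable $C_0=C_0(\mathbb F,p,r)$, with probability $1-o(1)$ every $1$-critical point lies in $\mathcal A$.*

The proof is in Appendix A. Fix an admissible $X$ and put
$$P=I-\frac{XX^*}n,\qquad U=PZ,\qquad a_i=\frac\lambda n\operatorname{sym}(X_i^*Z_iZ^*X).$$
We have $\|a_i-\lambda I\|\le\lambda\|X_i-Z_i\|+C$, so (4.1) gives
$$\|U\|\le\frac{C\sqrt n}\lambda,\quad \|U_i\|\le C,\quad\sum_i\|a_i-\lambda I\|^2\le Cn,\quad \#\{i:a_i\not\succeq\tfrac34\lambda I\}\le\frac{Cn}{\lambda^4}. \tag{4.2}$$

The variance of $\langle WX,V\rangle$ is $\|V\|^2+n^{-1}\operatorname{Re}\operatorname{tr}\big((X^*V)^2\big)$, and $WX$ is independent of $PWP$. Hence the gradient, $\Lambda$ and $PYP$ are independent, with the following laws.

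- The gradient is Gaussian with identity covariance on $\mathcal T$. Denote its density by $\varphi_X$.
- $\Lambda$ is Gaussian with mean $a$ and covariance $(\mathsf CA)_i=A_i+n^{-1}\sum_jA_j$. Note that $I\preceq\mathsf C\preceq2I$.
- $PYP$ is distributed as $PMP$, where $M=\frac\lambda nUU^*+\widetilde W$ and $\widetilde W$ is a copy of $W$.

Let $\gamma_X$ be the Gaussian law of $(\Lambda,M)$. On $\mathcal T$, the form $\mathcal H$ agrees with
$$\mathcal K(V)=\sum_i\langle V_i\Lambda_i,V_i\rangle-\langle V,MV\rangle .$$
Set
$$D=\det H\cdot\mathbf 1\{H\succ0\},\qquad d\mathbb P_X=\frac{D\,d\gamma_X}{\int D\,d\gamma_X},\qquad \omega(X)=\varphi_X(0)\int D\,d\gamma_X .$$
Under $\mathbb P_X$ we reconstruct $Y$ from $(YX)_i=X_i\Lambda_i$ and $PYP=PMP$. For any measurable property $\mathcal E$ of $(X,Y)$, the Kac–Rice formula [2] reads
$$\mathbb E\,\#\{\text{nondegenerate local maxima in }\mathcal A\text{ satisfying }\mathcal E\}=\int_{\mathcal A}\omega(X)\,\mathbb P_X(\mathcal E)\,dX. \tag{4.3}$$
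Since $Y$ is finite-dimensional, this is an instance of the coarea formula. All estimates under $\mathbb P_X$ below are uniform over admissible $X$.

**Proposition 4.2.** *With $\mathbb P_X$-probability $1-o(1)$, the point $X$ maximizes $f$ over $\mathcal A$, and $H\succeq\frac12n^{-0.35}I$.*

### 4.1 Proof Outline

The following objects are defined under $\mathbb P_X$.

| Symbol | Definition |
|---|---|
| $h_\ell$, $V^\ell$ | eigenvalues and orthonormal eigenvectors of $H$ |
| $A_i^\eta(v)$ | $\min\{\mathcal K(V)+\eta\Vert V\Vert^2:V\in\mathcal T,\ V_i=v\}$, a quadratic form on $T_i$ |
| $\alpha_i$ | second smallest eigenvalue of $A_i^0$ |
| $\chi_\eta$ | the $r\times r$ reaction matrix $n^{-1}\sum_\ell(h_\ell+\eta)^{-1}(V^\ell)^*V^\ell$ |
| $\Phi_i(R)$ | $\mathbb E\,\zeta^*\zeta$, where $\zeta\in T_i$ has density proportional to $e^{-\langle\zeta R,\zeta\rangle/2}$ |

**Main logic.** Almost surely, $f$ has only one maximizer over $\mathcal A$. Proposition 4.2 and (4.3) therefore force $\int_{\mathcal A}\omega\le1+o(1)$, which leaves no room for other local maxima. To prove the proposition, we build a certificate of optimality by subtracting the reaction matrix from each multiplier.

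The hypothesis $k\ge3$ enters through the subspaces
$$T_i(e)=\{we^*:w\in\mathbb F^p,\ X_i^*w\in e\operatorname{Im}\mathbb F\}\subset T_i,\qquad e\in\mathbb F^r,\ \|e\|=1. \tag{4.4}$$
Each has dimension $k-1$, and $\langle vR,v\rangle=(e^*Re)\|v\|^2$ on it for Hermitian $R$. So a weak site produces at least two small eigenvalues of $A_i^0$, and the weight $D$ makes this rare.

**Two passes.** The weakest site may have strength close to $n^{-1/3}$, so the certificate must be more accurate than that. A coarse certificate first shows that $H$ has few small eigenvalues. This information then yields an accurate one.

### 4.2 A Formal Proof: Exploiting Log-Concavity

**Theorem 4.3 ([7], [11]).** *Let $\gamma$ be a nondegenerate Gaussian measure with mean $\theta_0$, and let $|\cdot|_\gamma$ be the norm in which it is standard. Let $\nu$ be a probability measure with mean $m_\nu$ and a log-concave density with respect to $\gamma$.*

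*(a) $\nu$ is the image of $\gamma$ under a map that is $1$-Lipschitz for $|\cdot|_\gamma$. Thus Gaussian concentration holds under $\nu$, and the covariance of $\nu$ is at most that of $\gamma$.*

*(b) For convex $\Psi$, $\int\Psi(\theta-m_\nu)\,d\nu\le\int\Psi(\theta-\theta_0)\,d\gamma$.*

The operator $H$ is linear in $(\Lambda,M)$, so $D$ is log-concave. The theorem therefore applies to $\mathbb P_X$, with
$$|(\Lambda,M)|_\gamma^2=\langle\Lambda,\mathsf C^{-1}\Lambda\rangle+\tfrac n2\|M\|^2 .$$
It also applies to the conditional law of $M$ given $\Lambda$.

#### 4.2.1 Estimates at a Single Site

The next three lemmas are proved in Appendices B, C and D.

**Lemma 4.4 (First estimates).** *We have*
$$\mathbb E_X\Lambda_i\succeq a_i,\qquad\|\mathbb E_X\Lambda_i\|\le C\lambda,\qquad\mathbb E_X\operatorname{tr}H^{-1}\le Cn/\lambda,\qquad\mathbb E_X[\widetilde W\mid\Lambda]\preceq0 .$$
*With $\mathbb P_X$-probability $1-O(1/\log n)$,*
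$$\|M\|_{\rm op}\le C,\quad\max_i\|M_{ii}\|\le n^{-0.45},\quad\sum_i\|\Lambda_i-\lambda I\|^2\le Cn,\quad\operatorname{tr}H^{-1}\le n\log n. \tag{4.5}$$

**Lemma 4.5 (Repulsion).** *For all $i$ and $t>0$, $\mathbb P_X(\alpha_i\le t)\le C(\lambda t)^3$.*

**Lemma 4.6 (Reaction term).** *Let $\eta\in[n^{-0.4},1]$ be deterministic, and put*
$$\delta_\eta=2\eta+\frac{\log^4n}n\Big(\sum_\ell(h_\ell+\eta)^{-2}\Big)^{1/2}.$$
*With $\mathbb P_X$-probability $1-O(1/\log n)$, the matrices $R_i=\Lambda_i-\chi_\eta+\delta_\eta I$ satisfy*
$$\lambda_{\min}(R_i)\ge\alpha_i\ \text{ for all }i,\qquad\frac1n\sum_i\Phi_i(R_i)\preceq\chi_\eta .$$

#### 4.2.2 A Certificate of Optimality

**Definition 4.7.** A Hermitian $r\times r$ matrix $\chi$ is a *$\delta$-certificate* for $\Lambda$ if the matrices $R_i=\Lambda_i-\chi$ have smallest eigenvalues $\rho_i>0$ and
$$\text{(C1)}\quad\frac1n\sum_i\Phi_i(R_i)\preceq\chi+\delta I,\qquad\qquad\text{(C2)}\quad\frac1n\sum_i\rho_i^{-2}\le\frac1\lambda .$$

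For fixed $X$, having a certificate is a property of $\Lambda$ alone. Lemma 4.6 supplies (C1). The next lemma, proved in Appendix E, supplies (C2). Put $\eta_1=n^{-0.2}$.

**Lemma 4.8.** *With $\mathbb P_X$-probability $1-o(1)$, (C2) holds for every Hermitian $\chi$ such that $\|\chi-\chi_{\eta_1}\|\le n^{-0.001}$ and $\lambda_{\min}(\Lambda_i-\chi)\ge\alpha_i$ for all $i$.*

Appendix F shows what a certificate implies.

**Lemma 4.9.** *Let $n^{-0.35}\le\kappa\le1$. Suppose that $\Lambda$ has a $\kappa/10$-certificate, and put $\mathcal S=\{i:\rho_i<2\kappa\}$. The following hold with conditional probability $1-o(1)$ given $\Lambda$, uniformly in such $\Lambda$.*

*(a) $H$ has at most $C|\mathcal S|$ eigenvalues below $\kappa/2$.*

*(b) If $\mathcal S$ is empty and (4.5) holds, then $X$ maximizes $f$ over $\mathcal A$.*

**Proof of Proposition 4.2.** Each assertion below holds with $\mathbb P_X$-probability $1-o(1)$.

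*First pass.* Put $\kappa_1=n^{-0.19}$. Since $\dim\mathcal T\le Cn$, we have $\delta_{\eta_1}\le3\eta_1$. By Lemmas 4.6 and 4.8, the matrix $\chi_{\eta_1}-\delta_{\eta_1}I$ is a $\kappa_1/10$-certificate. By Lemma 4.5 and Markov's inequality, it has $|\mathcal S|\le n^{0.44}$. Condition on a value of $\Lambda$ that admits such a certificate. Lemma 4.9(a) shows that all but $Cn^{0.44}$ eigenvalues of $H$ are at least $\kappa_1/2$.

*Second pass.* Put $\eta_2=n^{-0.4}$ and $\kappa_2=n^{-0.35}$. Split the spectrum at $\kappa_1/2$ and use $\operatorname{tr}H^{-1}\le n\log n$. This gives
$$\sum_\ell(h_\ell+\eta_2)^{-2}\le Cn^{1.24}+2n^{1.19}\log n,$$
$$\|\chi_{\eta_2}-\chi_{\eta_1}\|\le\frac1n\sum_\ell\Big(\frac1{h_\ell+\eta_2}-\frac1{h_\ell+\eta_1}\Big)\le Cn^{-0.16}+2n^{-0.01}\log n .$$
In particular, $\delta_{\eta_2}\le n^{-0.37}$. By Lemmas 4.6 and 4.8, the matrix $\chi_{\eta_2}-\delta_{\eta_2}I$ is a $\kappa_2/10$-certificate. Lemma 4.5 gives
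$$\mathbb P_X\big(\min_i\alpha_i<2\kappa_2\big)\le C_\lambda n^{-0.05},$$
so now $\mathcal S$ is empty. Both conclusions follow from Lemma 4.9. ∎

#### 4.2.3 Proof of Theorem 2.1

**1) Nondegenerate local maxima.** The function $Y\mapsto\max_{\mathcal A}\langle Y,XX^*\rangle$ is convex, hence differentiable almost everywhere. So the maximizing matrix $XX^*$, which determines the orbit of $X$, is almost surely unique. Apply (4.3) to the property of maximizing $f$ over $\mathcal A$. Proposition 4.2 gives
$$\int_{\mathcal A}\omega(X)\,dX\le1+o(1). \tag{4.6}$$
Applied to the complementary property, (4.3) now shows that the expected number of other nondegenerate local maxima in $\mathcal A$ is $o(1)$. By Lemma 4.1, with probability $1-o(1)$ the global maximizer $\hat X$ is unique and every nondegenerate local maximum equals it.

**2) Approximate critical points.** Work on the event of Lemma 4.1, together with $\|W\|_{\rm op}\le C$. For $V\in\mathcal T$, let $\psi_X(V)$ have blocks $(X_i+V_i)(I+V_i^*V_i)^{-1/2}$. Near $0$, the derivatives of $\psi_X$, $f\circ\psi_X$ and the quotient metric up to order three are bounded by a fixed power of $n$. Hence there is a constant $d_0$ such that, for $\varrho=n^{-d_0}$ and $\|\operatorname{grad}f(X)\|\le\varrho$, the following hold on the ball $\|V\|\le\varrho$:

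- $\psi_X$ is a chart of $\mathcal M$ whose metric is within $n^{-6}$ of the Euclidean one;
- the Euclidean Hessian of $f\circ\psi_X$ is within $n^{-6}$ of $-H(X)$ in operator norm;
- the eigenvalues of $H(\psi_X(V))$ are within $n^{-6}$ of those of $H(X)$.

Put $d=d_0+6$, $\tau=n^{-3}$, $\kappa=n^{-0.35}$ and $\varrho'=(1+n^{-2})\tau\varrho/2$. Let $v_0$ be the volume of a ball of radius $\varrho'$ in $\mathcal T$, and define
$$\mathcal I=\int_{\mathcal A}\det(H+\tau I)\,\mathbf 1\big\{\|\operatorname{grad}f\|\le\varrho',\ 0<\lambda_{\min}(H+\tau I)<\kappa/2\big\}\,dX .$$

Suppose that $X$ is $n^{-d}$-critical and $\lambda_{\min}(H(X))<\kappa/4$. The ellipsoid $\|(H(X)+\tau I)V\|\le\tau\varrho/2$ lies in the chart. We have $\|H(X)V\|\le\|(H(X)+\tau I)V\|$, so the gradient has norm at most $\varrho'$ on this ellipsoid. Its points are $1$-critical, lie in $\mathcal A$, and satisfy the indicator. The integrand there is $(1+o(1))\det(H(X)+\tau I)$, and the volume of the ellipsoid is $(1+o(1))v_0/\det(H(X)+\tau I)$. Thus $\mathcal I\ge v_0/2$.

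We now bound $\mathbb E\,\mathcal I$. On the ball of radius $\varrho'$ we have $\varphi_X\le2\varphi_X(0)$. Adding $\tau I$ to $H$ amounts to adding $\tau I$ to each $\Lambda_i$. The Gaussian likelihood ratio of this shift is at most $\exp(\tau\sum_i\operatorname{tr}L_i)$, where $L=\mathsf C^{-1}(\Lambda-a)$. Its second moment under $\mathbb P_X$ is bounded, by Lemma 4.4 and concentration. Cauchy–Schwarz, Proposition 4.2 and (4.6) give
$$\mathbb E\,\mathcal I\le Cv_0\int_{\mathcal A}\omega(X)\,\mathbb P_X\big(\lambda_{\min}(H)<\kappa/2\big)^{1/2}dX=o(v_0).$$
By Markov's inequality, with probability $1-o(1)$ every $n^{-d}$-critical point has $H\succeq\frac\kappa4I$.

At such a point, $f\circ\psi_X$ is $\kappa/5$-strongly concave on the chart. It has a nondegenerate maximum within distance $10\|\operatorname{grad}f(X)\|/\kappa<\varrho$ of the origin. By part 1, this maximum is $\hat X$, which proves the distance bound. ∎

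**Proof of Corollary 2.2.** Suppose that $X$ is not $n^{-d}$-critical. By Taylor's theorem for $f\circ\psi_X$, a step along the gradient or along a bottom eigenvector of $H$ increases $f$ by at least $n^{-C}$. Since $|f|\le C_\lambda n$, an $n^{-d}$-critical point is reached after polynomially many steps. Its chart contains $\hat X$, and $f\circ\psi_X$ is strongly concave there with polynomial condition number. Projected gradient ascent in this chart converges at the stated rate. ∎

## 5 Conclusions

On every simply connected Stiefel manifold, the synchronization likelihood has a single second-order critical point at a large constant signal-to-noise ratio. Sites where the noise cancels the signal are present in this regime, but for $k\ge3$ they are too rare to create a trap. The argument leaves open the sharp value of $\lambda_0$ and the extension to non-Gaussian noise.

## Appendix A: Proof of Lemma 4.1

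With probability $1-o(1)$ we have $\|W\|_{\rm op}\le C$ and $\sum_i\|(WZ)_i\|^4\le Cn$. For the second bound, note that $WZ$ can be coupled with a standard Gaussian matrix so that their difference has norm bounded in probability.

Let $X$ be $1$-critical. Differentiate the identity $\operatorname{grad}f(XO)=\operatorname{grad}f(X)O$ in $O$. This shows that the Hessian on $\mathrm{St}^n$ has norm at most $1$ on directions tangent to the orbit. Hence $\mathcal H(V)\ge-2\|V\|^2$ on all of $T_1\times\dots\times T_n$. Testing on the subspaces (4.4) gives $\Lambda_i\succeq-CI$.

Choose the representative for which $Q=Z^*X/n$ is positive semidefinite. With $F=WX-\operatorname{grad}f(X)$, we have
$$X_i\Lambda_i=\lambda Z_iQ+F_i,\qquad\|F\|\le C\sqrt n. \tag{A.1}$$
We use the inequality $\||A|-|B|\|\le\sqrt2\|A-B\|$ of [1], which extends to $\mathbb H$ through the complex representation. Since $|X_i\Lambda_i|=|\Lambda_i|$ is within $C$ of $\Lambda_i$, and $|\lambda Z_iQ|=\lambda Q$, we obtain
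$$\|\Lambda_i-\lambda Q\|+\lambda\|(X_i-Z_i)Q\|\le C(1+\|F_i\|). \tag{A.2}$$
Thus $\|(X-Z)Q\|\le C\sqrt n/\lambda$. Multiplying by $Z^*/n$ gives $\|Q^2-Q\|\le C/\lambda$. Each eigenvalue of $Q$ is therefore within $C/\lambda$ of $0$ or $1$. Let $K$ be the spectral projection for the eigenvalues near $0$. Then
$$\|(X-Z)(I-K)\|\le C\sqrt n/\lambda. \tag{A.3}$$

We claim that $K=0$. Otherwise, take unit vectors $e,e'$ in its range and put $V_i=\Pi_i(Z_ie'e^*)$. Then $\|V_i\|\le1$ and
$$V_i(I-K)=-\tfrac12X_ie\,e'^*Z_i^*(X_i-Z_i)(I-K).$$
By (A.2) and (A.3), $\sum_i\langle V_i\Lambda_i,V_i\rangle\le Cn$. Also $\|Z^*V\|\ge\langle Ze'e^*,V\rangle=\|V\|^2$. The bound $\mathcal H(V)\ge-2n$ now gives $\lambda\|V\|^4/n\le Cn$. Expanding the projection, we get
$$\frac12\sum_i\big(1-\langle Z_ie',X_ie\rangle^2\big)\le\|V\|^2\le Cn\lambda^{-1/2}. \tag{A.4}$$
If the range of $K$ has real dimension at least two, add (A.4) for two choices of $e'$ that are orthonormal in the real inner product. The left sides sum to at least $n/2$, a contradiction.

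The remaining case is $\mathbb F=\mathbb R$ and $K=ee^*$. By (A.4), there are signs $\epsilon_i$ such that $y=(\epsilon_iZ_ie)_i$ satisfies $\|Xe-y\|^2\le Cn\lambda^{-1/2}$. Put $N_i=I-Z_iZ_i^*$. Together with (A.3), this gives $\sum_i\|N_iX_i\|^2\le Cn\lambda^{-1/2}$. Moreover, $N_iF_ie=N_iX_i\Lambda_ie$ by (A.1), and $\|\Lambda_ie\|\le C(1+\|F_i\|)$ by (A.2). Cauchy–Schwarz yields
$$\sum_i\|N_i(Wy)_i\|\le Cn\lambda^{-1/4}. \tag{A.5}$$
For fixed $(\epsilon,e)$, the vectors $N_i(Wy)_i$ are independent standard Gaussians of dimension $p-r\ge2$. By Chernoff's bound, their norms sum to at most $tn$ with probability at most $(Ct)^n$. Take a union bound over the $2^n$ sign patterns and a $1/n$-net of vectors $e$. For large $\lambda$, this excludes (A.5) with probability $1-o(1)$.

So $K=0$, and (A.3) is the first bound in (4.1). By (A.2), the inequality $\|X_i-Z_i\|>1/8$ forces $\|F_i\|\ge c\lambda$. We have $\|F-WZ\|\le C\sqrt n/\lambda$ and $\sum_i\|(WZ)_i\|^4\le Cn$, so this happens for at most $Cn/\lambda^4$ indices. ∎

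## Appendix B: Proof of Lemma 4.4

The function $D=\prod_\ell\max(h_\ell,0)$ is locally Lipschitz and has polynomial growth. On $\{H\succ0\}$,
$$\nabla_{\Lambda_i}\log D=\Gamma_i:=\sum_\ell h_\ell^{-1}(V_i^\ell)^*V_i^\ell\succeq0,\qquad\nabla_M\log D=-\sum_\ell h_\ell^{-1}V^\ell(V^\ell)^* .$$
Recall that $L=\mathsf C^{-1}(\Lambda-a)$. Gaussian integration by parts gives
$$\mathbb E_XL=\mathbb E_X\Gamma,\qquad\mathbb E_X[\widetilde W\mid\Lambda]=-\frac2n\,\mathbb E_X\Big[\sum_\ell h_\ell^{-1}V^\ell(V^\ell)^*\Bigm|\Lambda\Big]. \tag{B.1}$$
This proves the two semidefinite inequalities.

Put $m=\max(\lambda_{\max}(M),0)$. By (4.2), (B.1) and Theorem 4.3(b), $\mathbb E_Xm^2\le C$. We also have
$$\dim\mathcal T=\sum_\ell h_\ell^{-1}\mathcal K(V^\ell)\ge\sum_i\langle\Lambda_i-mI,\Gamma_i\rangle .$$
Integration by parts in $\Lambda$, with $M$ fixed, therefore gives $\mathbb E_X\sum_i\langle\Lambda_i-mI,L_i\rangle\le Cn$. Write
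$$\Lambda_i-mI=(\Lambda_i-a_i)+(a_i-\lambda I-mI)+\lambda I .$$
Using (4.2) and $\sum_i\operatorname{tr}\Gamma_i=\operatorname{tr}H^{-1}$, we find
$$\tfrac12\mathbb E_X\|\Lambda-a\|^2+\lambda\,\mathbb E_X\operatorname{tr}H^{-1}\le Cn+C\sqrt n\,\big(\mathbb E_X\|\Lambda-a\|^2\big)^{1/2}.$$
Hence $\mathbb E_X\|\Lambda-a\|^2\le Cn$ and $\mathbb E_X\operatorname{tr}H^{-1}\le Cn/\lambda$.

Next we bound the individual means. After a unitary change of basis in each block, we may assume that all the $X_i$ are equal. Then $D$ and the covariance of $\gamma_X$ are invariant under permutations of the sites. The mean of $\mathbb P_X$ is a $1$-Lipschitz function, in $|\cdot|_\gamma$, of the Gaussian mean $(a,\frac\lambda nUU^*)$. Indeed, in standard coordinates its derivative is the covariance of $\mathbb P_X$, which is at most $I$ by Theorem 4.3(a).

Exchanging two sites moves the Gaussian mean by at most $C\lambda+C\lambda\|U\|/\sqrt n\le C\lambda$. So $\|\mathbb E_X\Lambda_i-\mathbb E_X\Lambda_j\|\le C\lambda$ for all $i,j$. Some $j$ has $\|\mathbb E_X\Lambda_j\|\le C\lambda$, and hence all do.

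Finally, (B.1) gives $\|\mathbb E_X\widetilde W\|_{\rm op}\le C/\lambda$ and $\|\mathbb E_X\widetilde W_{ii}\|\le C\lambda/n$. The first three bounds in (4.5) follow from Theorem 4.3 and (4.2). The last follows from Markov's inequality. ∎

## Appendix C: Proof of Lemma 4.5

For $v\in T_i$, define $v^\sharp\in\mathcal T$ by $v_i^\sharp=v$ and $v_j^\sharp=-X_jX_i^*v/(n-1)$ for $j\ne i$. These vectors form a complement of $\mathcal T_{(i)}=\{V\in\mathcal T:V_i=0\}$. Let $H_{(i)}$ be the compression of $H$ to $\mathcal T_{(i)}$. The Schur complement formula gives
$$D=\text{const}\cdot\det H_{(i)}\,\det A_i^0\cdot\mathbf 1\{H_{(i)}\succ0,\ A_i^0\succ0\}. \tag{C.1}$$

Adding $uI$ to $\Lambda_i$ leaves $H_{(i)}$ unchanged and adds $u$ to every eigenvalue of $A_i^0$. Condition on the line in this direction. Parametrize it so that the eigenvalues are $u+b_j$, with $0=b_1\le b_2\le\cdots$. The conditional density is proportional to
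$$e^{-xu-qu^2/2}\prod_j(u+b_j),\qquad u>0,$$
where $0<q\le r$ and $x+qu=\operatorname{tr}L_i$.

Put $x_0=1+|x|$. We may assume $t\le1$. If $t\le1/x_0$, compare the integrals over $\{u+b_2\le t\}$ and over $[1/x_0,2/x_0]$. The exponential factor lies between two constants on both sets. The first two linear factors are at most $t$ on the first set and at least $1/x_0$ on the second. The other factors are increasing. Therefore
$$\mathbb P_X(\alpha_i\le t\mid\text{line})\le C(tx_0)^3\,\mathbb P_X(u\le2\mid\text{line}).$$
For $t>1/x_0$ this inequality is trivial.

On $\{u\le2\}$ we have $x_0\le C(1+|\operatorname{tr}L_i|)$. Lemma 4.4 and concentration give $\mathbb E_X|\operatorname{tr}L_i|^3\le C\lambda^3$. Taking expectations proves the lemma. ∎

## Appendix D: Proof of Lemma 4.6

Let $w=(\widetilde W_{ji})_{j\ne i}$. Let $\mathcal F_i$ be generated by all the coordinates of $(\Lambda,\widetilde W)$ other than $w$, its adjoint and $\Lambda_i$. Put $G_\eta=(H_{(i)}+\eta I)^{-1}$, extended by zero on the orthogonal complement of $\mathcal T_{(i)}$. For $0\le\eta\le1$, minimizing over $\mathcal T_{(i)}$ gives
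$$A_i^\eta(v)=\mathcal K(v^\sharp)+\eta\|v^\sharp\|^2-\langle wv+b,\,G_\eta(wv+b)\rangle, \tag{D.1}$$
where
$$b_j=\frac\lambda nU_jU_i^*v+\sum_{l\ne i}M_{jl}v_l^\sharp-v_j^\sharp(\Lambda_j+\eta I),\qquad j\ne i.$$

Let $\mathcal E_i\in\mathcal F_i$ be the event that $\|M_{ii}\|\le1$ and that (4.5) holds with site $i$ deleted and with $H_{(i)}$ in place of $H$. By interlacing, (4.5) implies every $\mathcal E_i$. The vector $b$ is $\mathcal F_i$-measurable, and $\|b\|\le C_\lambda n^{-1/2}\|v\|$ on $\mathcal E_i$.

**Removing the weight.** Fix an outcome in $\mathcal E_i$, and let $\gamma_i$ be the conditional Gaussian law of $(w,\Lambda_i)$. Under $\gamma_i$ these two variables are independent. The mean of $\Lambda_i$ has norm at most $C\lambda$, and its covariance lies between $I$ and $2I$. By (C.1), the conditional law under $\mathbb P_X$ is $\gamma_i$ reweighted by $D_i=\det A_i^0\cdot\mathbf 1\{A_i^0\succ0\}$.

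Since $A_i^0(v)\le\mathcal K(v^\sharp)$, we have $\int D_i^2\,d\gamma_i\le C_\lambda$. Since $\operatorname{tr}G_0\le n\log n$, Markov's inequality and (D.1) show that, with probability at least $1/2$ over $w$,
$$A_i^0(v)\ge\langle v\Lambda_i,v\rangle-C_\lambda\log n\,\|v\|^2\qquad\text{for all }v .$$
Restricting to $\Lambda_i\succeq(1+C_\lambda\log n)I$ gives $\int D_i\,d\gamma_i\ge e^{-C_\lambda\log^2n}$. By Cauchy–Schwarz, an event of $\gamma_i$-probability at most $Ce^{-c\log^3n}$ therefore has conditional $\mathbb P_X$-probability at most $n^{-3}$.

**The quadratic term.** Under $\gamma_i$, the mean of $\langle wv,G_\eta wv\rangle$ is $\langle v\chi_\eta^{(i)},v\rangle$, where $\chi_\eta^{(i)}$ is defined like $\chi_\eta$ but from $H_{(i)}$. Apply the Hanson–Wright inequality [19] in an orthonormal basis of $T_i$, and a Gaussian tail bound to the term linear in $w$. Outside an event of probability $Ce^{-c\log^3n}$, the last inner product in (D.1) is at least
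$$\langle v\chi_\eta^{(i)},v\rangle-C_\lambda\log^3n\Big(\frac{\|G_\eta\|_{\rm HS}}n+\frac1{n\eta}\Big)\|v\|^2 .$$
The difference $(H+\eta I)^{-1}-G_\eta$ is positive semidefinite, has rank at most $\dim T_i$, and has norm at most $1/\eta$. Hence
$$\|\chi_\eta-\chi_\eta^{(i)}\|\le\frac C{n\eta},\qquad\|G_\eta\|_{\rm HS}^2\le\sum_\ell(h_\ell+\eta)^{-2}.$$
On (4.5) we also have $\mathcal K(v^\sharp)\le\langle v\Lambda_i,v\rangle+2n^{-0.45}\|v\|^2$. For $\eta\ge n^{-0.4}$, a union bound over $i$ now gives, with probability $1-O(1/\log n)$,
$$A_i^0(v)\le A_i^\eta(v)\le\langle vR_i,v\rangle\qquad\text{for all }i\text{ and }v\in T_i. \tag{D.2}$$

**The two conclusions.** Let $e$ be a bottom eigenvector of $R_i$. The space $T_i(e)$ has dimension $k-1\ge2$. So (D.2) and the min–max principle give $\alpha_i\le\lambda_{\min}(R_i)$.

Now let $V$ be a centered Gaussian vector in $\mathcal T$ with covariance $(H+\eta I)^{-1}$. Then $\sum_i\mathbb E\,V_i^*V_i=n\chi_\eta$. The inverse covariance of $V_i$ is $A_i^\eta$, so (D.2) gives $\mathbb E\,V_i^*V_i\succeq\Phi_i(R_i)$. Summing over $i$ completes the proof. ∎

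## Appendix E: Proof of Lemma 4.8

Put $t=(\log n)^{-1/4}$ and
$$\Theta=\frac1n\sum_i\max\{\lambda_{\min}(\Lambda_i-\chi_{\eta_1}),\,t\}^{-2}.$$
A unit change of $(\Lambda,M)$ in $|\cdot|_\gamma$ changes $H$ by at most $C\sqrt n$ in trace norm. So on the convex set $\{H\succ0\}$, the matrix $\chi_{\eta_1}$ is Lipschitz with constant $Cn^{-1/2}\eta_1^{-2}=Cn^{-0.1}$. Likewise, $\Theta$ is Lipschitz with constant $Ct^{-3}n^{-0.1}$. Both concentrate around their means. Since $\mathbb E_X\operatorname{tr}\chi_{\eta_1}\le C/\lambda$, we have $\chi_{\eta_1}\preceq I$ with probability $1-O(1/n)$.

On this event and that of Lemma 4.6, the $i$th summand of $\Theta$ is at most $4\alpha_i^{-2}$. If $\Lambda_i\succeq\frac\lambda2I$, it is also at most $9\lambda^{-2}$. The exceptional event contributes $O(t^{-2}/\log n)=o(1)$ to the mean. Lemma 4.5 gives $\mathbb E_X\alpha_i^{-5/2}\le C\lambda^{5/2}$. By Hölder's inequality,
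$$\mathbb E_X\Theta\le\frac9{\lambda^2}+\frac{C\lambda^2}n\sum_i\mathbb P_X\big(\Lambda_i\not\succeq\tfrac\lambda2I\big)^{1/5}+o(1).$$
If $a_i\succeq\frac34\lambda I$, the probability in this sum is at most $Ce^{-c\lambda^2}$, by Lemma 4.4 and concentration. By (4.2), there are at most $Cn/\lambda^4$ other sites. Thus $\Theta\le C/\lambda^2$ with probability $1-o(1)$.

For every $\chi$ in the statement, splitting according to whether $\rho_i\ge t$ gives
$$\frac1n\sum_i\rho_i^{-2}\le4\Theta+\frac1n\sum_i\alpha_i^{-2}\mathbf 1\{\alpha_i<t\}.$$
By Lemma 4.5, the last term has mean at most $C\lambda^3t=o(1)$. So (C2) holds for large $\lambda$. ∎

## Appendix F: Proof of Lemma 4.9

Condition on $\Lambda$ and fix a certificate. For $V\in\mathbb F^{np\times r}$, write $S=V^*V/n$ and $s=\|V\|/\sqrt n$.

**Step 1: Gaussian comparison.** Let $\mathcal G\subset\mathbb F^{np\times r}$ be a compact set of standard Gaussian measure at least $1/2$. Put $\Psi(V)=\max_{g\in\mathcal G}2\langle V,gS^{1/2}\rangle$. We claim that, with conditional probability $1-o(1)$,
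$$\langle V,\widetilde WV\rangle\le\Psi(V)+n^{-0.45}\|V\|^2\qquad\text{for all }V. \tag{F.1}$$

Compare the Gaussian processes $2\langle V,gS^{1/2}\rangle$ and $\langle V,WV\rangle$, where $g$ is standard. The difference of their increment variances is
$$\frac4n\big\|V|V|-V'|V'|\big\|^2-\frac2n\|VV^*-V'V'^*\|^2=\frac2n\big\||V|^2-|V'|^2\big\|^2+\frac4n\big\|V^*V'-|V||V'|\big\|^2\ge0 .$$
Use in turn $\mathbb E_X[\widetilde W\mid\Lambda]\preceq0$, Theorem 4.3(b), and the Sudakov–Fernique inequality for processes with equal means [10]. This gives
$$\mathbb E_X\Big[\sup_{\|V\|=1}\big(\langle V,\widetilde WV\rangle-\Psi(V)\big)\Bigm|\Lambda\Big]\le\mathbb E_g\sup_{\|V\|=1}\big(2\langle V,gS^{1/2}\rangle-\Psi(V)\big).$$
The supremum on the right is $2/\sqrt n$-Lipschitz in $g$ and is nonpositive on $\mathcal G$. So its mean is at most $C/\sqrt n$. The supremum on the left concentrates at scale $n^{-1/2}$, by Theorem 4.3(a). Homogeneity gives (F.1).

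**Step 2: the choice of $\mathcal G$.** From now on, sums run over $i\notin\mathcal S$. Put $R_i'=R_i-\kappa I\succeq\frac12\rho_iI$ and
$$q_i(\xi)=\max_{v\in T_i}\big(2\langle v,\xi\rangle-\langle vR_i',v\rangle\big)\le2\|\xi\|^2/\rho_i .$$
For standard Gaussian $g_i$ and Hermitian $T$, we have $\mathbb E\,q_i(g_iT)=\langle T^2,\Phi_i(R_i')\rangle$. The resolvent identity gives $\Phi_i(R_i')\preceq\Phi_i(R_i)+C\kappa\rho_i^{-2}I$. By (4.2), (C2) and Cauchy–Schwarz, $\sum_i\|U_i\|^2/\rho_i\le Cn\lambda^{-3/2}$. With (C1) and (C2), we obtain, for every $r\times r$ matrix $B$,
$$\mathbb E\sum_iq_i(g_iT+U_iB)\le n\langle T^2,\chi\rangle+\frac{\kappa n}5\|T\|^2+\frac n\lambda\|B\|^2. \tag{F.2}$$

The sum in (F.2) is a quadratic form in the boundedly many coordinates of $(T,B)$. Each coefficient has variance at most $C\sum_i\rho_i^{-2}\le Cn$. Let $\mathcal G$ be the set of $g$ satisfying two conditions:

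- the form exceeds its mean by at most $n^{0.55}(\|T\|^2+\|B\|^2)$, for all $(T,B)$;
- $\|g\|\le C\sqrt n$ and $\sum_i(1+\|g_i\|)^3\rho_i^{-2}\le Cn/\lambda$.

By the inequalities of Chebyshev and Markov, $\mathcal G$ has measure at least $1/2$.

Let $V$ vanish on $\mathcal S$, and put $B=\frac\lambda nU^*V$. Then $\|B\|\le Cs$ and
$$\frac\lambda n\|U^*V\|^2=2\langle V,UB\rangle-\frac n\lambda\|B\|^2 .$$
Choose $g\in\mathcal G$ attaining $\Psi(V)$, and set $\xi_i=g_iS^{1/2}+U_iB$. Insert $\Lambda_i=R_i'+\chi+\kappa I$ into $\mathcal K$, and apply (F.1) and (F.2) with $T=S^{1/2}$. Since $n^{0.55}=o(\kappa n)$, we get
$$\mathcal K(V)\ge\frac\kappa2\|V\|^2+\sum_i\Delta_i,\qquad\Delta_i=q_i(\xi_i)-2\langle V_i,\xi_i\rangle+\langle V_iR_i',V_i\rangle. \tag{F.3}$$
If $V_i\in T_i$, then $\Delta_i\ge0$. The vectors of $\mathcal T$ that vanish on $\mathcal S$ form a subspace of codimension at most $C|\mathcal S|$. This proves (a).

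**Step 3: finite displacements.** If $X_i+V_i\in\mathrm{St}$, then for every $t\ge0$,
$$\Delta_i\ge t\|V_i\|^2-C(\|\xi_i\|+t)^3\rho_i^{-2}. \tag{F.4}$$
To prove this, note that $2\operatorname{sym}(X_i^*V_i)=-V_i^*V_i$. Replacing $\xi_i$ by $\xi_i-tX_i$ leaves $q_i$ unchanged and lowers $\Delta_i$ by $t\|V_i\|^2$. So it suffices to treat $t=0$ with arbitrary $\xi_i$.

We may assume $\langle V_iR_i',V_i\rangle\le2\langle V_i,\xi_i\rangle$, since otherwise $\Delta_i\ge0$. Then $\|V_i\|\le4\|\xi_i\|/\rho_i$. The tangent vector $v=\Pi_iV_i=(I+\frac12X_iV_i^*)V_i$ satisfies
$$\|v-V_i\|\le\tfrac12\|V_i\|^2,\qquad\langle vR_i',v\rangle\le(1+2\|V_i\|)\langle V_iR_i',V_i\rangle,$$
where we used $\|V_i\|_{\rm op}\le2$. Inserting $v$ in the definition of $q_i$ gives $\Delta_i\ge-5\|V_i\|^2\|\xi_i\|$. This proves (F.4).

Now suppose that $\mathcal S$ is empty and (4.5) holds. Given an orbit in $\mathcal A$, let $X'$ be its point closest to $X$, and put $V=X'-X$. Then $s\le C/\lambda$. The matrix $X^*V$ is Hermitian, so $V=PV-\frac12XS$. Since $X$ is critical,
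$$2\big(f(X)-f(X')\big)=\sum_i\langle V_i\Lambda_i,V_i\rangle-\langle V,YV\rangle .$$
We have $PYP=PMP$, $\|M\|_{\rm op}\le C$ and $\|YX-\lambda X\|\le C\sqrt n$. Expanding with $V=PV-\frac12XS$ gives
$$\langle V,YV\rangle\le\langle V,MV\rangle+Cns^3+\lambda ns^4\le\langle V,MV\rangle+C_1ns^3,$$
where $C_1$ does not depend on $\lambda$.

Apply (F.4) with $t=2C_1s$. Since $\|\xi_i\|\le C(1+\|g_i\|)s$, the second condition defining $\mathcal G$ and (F.3) give
$$2\big(f(X)-f(X')\big)\ge\frac\kappa2ns^2+\Big(C_1-\frac C\lambda\Big)ns^3\ge0$$
for large $\lambda$. This proves (b). ∎
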